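\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\gs{\sigma}
\newcommand\gG{\Gamma}

\begin{document}

\title[Superexponential branching weights: a short proof]
{A short proof of the star limit for trees with superexponential branching weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C05, 60C05}
\keywords{Random trees, simply generated trees, weak limit, re-rooting.}

\begin{abstract}
Janson, Jonsson and Stef\'ansson proved that simply generated trees whose
branching weights satisfy $w_{n+1}/w_n\to\infty$ converge weakly to an
infinite star. We derive this from two short counting arguments. Almost
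all vertices are leaves, because every tree with many internal vertices is
far lighter than some other tree of the same size. The root sees a star,
because it may be moved to a uniformly chosen leaf. A few more lines cover
all weights whose generating function has radius of convergence zero.
\end{abstract}

\maketitle

\section{Introduction}

Simply generated trees, introduced by Meir and Moon \cite{MM}, are a basic
model of random trees in combinatorics and in statistical mechanics. Each
vertex of degree $n$ carries a weight $w_n$, and a planar tree of a given
size is chosen with probability proportional to the product of the weights
of its vertices. A natural question is what such a tree looks like near
its root when the size is large.

If the weights grow at most exponentially, the model is a conditioned
Galton--Watson tree. Janson, Jonsson and Stef\'ansson \cite{JJS} took up
the case of faster growth, where this description is lost. Their main
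theorem says that if $w_{n+1}/w_n\to\infty$, then the limit is a
deterministic tree, the infinite star.

The purpose of this note is to give a simpler proof of that theorem. We do
not use Lagrange inversion, the cycle lemma, random allocations, or any
formula for the number of trees with given degrees. The only enumerative
input is that there are at most $4^N$ rooted planar trees with $N$ edges.

Section \ref{Sdef} fixes the notation, states the results and relates the
argument to earlier work. The proofs, which are self-contained, are in
Section \ref{Spf}.

\section{Definitions and summary of results}\label{Sdef}

We follow the notation of \cite{JJS}. Trees are planar and have a root $r$
of degree $1$, whose neighbour is called $s$. Thus the neighbours of every
vertex are cyclically ordered, and the children of a vertex are listed in
this order, starting after its parent. The degree of $v$ is $\gs(v)$, and
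the \emph{outdegree} of $v\ne r$ is $\gs(v)-1$. A vertex is a \emph{leaf}
if it has degree $1$, and \emph{internal} otherwise. In particular,
\emph{the root counts as a leaf}. We write $\gG_N$ for the set of trees
with $N$ edges, and $I(\tau)$ for the number of internal vertices of $\tau$.

Given nonnegative branching weights $(w_n)_{n\ge1}$ with $w_1>0$, put
\begin{equation}
 W(\tau)=\prod_{v\ne r}w_{\gs(v)},\qquad
 Z_N=\sum_{\tau\in\gG_N}W(\tau),\qquad
 \nu_N(\tau)=\frac{W(\tau)}{Z_N}.
\end{equation}
Only $N$ with $Z_N>0$ are considered, and $\E_N$ denotes expectation with
respect to $\nu_N$. Dividing all weights by $w_1$ does not change $\nu_N$,
so we assume throughout that $w_1=1$.

Let $\gG$ be the space of finite and infinite trees, where a vertex may
have an infinite sequence of children. The left ball $L_R(T)$ of $T\in\gG$
is obtained by keeping only the first $R-1$ children of each vertex other
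than $r$, and only the vertices within distance $R$ of $r$. The metric on
$\gG$ is
\begin{equation}
 d(T,T')=\inf\bigl\{1/(R+1): L_R(T)=L_R(T')\bigr\}.
\end{equation}
The \emph{infinite star} $S$ is the tree in which $\gs(s)=\infty$ and every
other vertex is a leaf. For $R\ge1$, define
\begin{equation}
 A_R=\{T\in\gG: \gs(s)>R \text{ and the first $R$ children of $s$ are leaves}\}.
\end{equation}
Every $T\in A_R$ has $L_R(T)=L_R(S)$, so $d(T,S)\le1/(R+1)$. Hence $\nu_N$
converges weakly to the point mass $\delta_S$ provided that
\begin{equation}\label{goal}
 \nu_N(A_R)\to1\quad\text{as $N\to\infty$, for every fixed $R$.}
\end{equation}

Let $\rho$ be the radius of convergence of $\sum_{n\ge0}w_{n+1}z^n$. When
$\rho>0$, the limit of $\nu_N$ is random, and has either an infinite spine
or a vertex of infinite degree; see \cite{JS} and the survey \cite{Janson}.
We are concerned with $\rho=0$. The following is the main theorem of
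\cite{JJS} (Theorem 2.3 there).

\begin{theorem}[Janson, Jonsson and Stef\'ansson]\label{T1}
If $w_{n+1}/w_n\to\infty$ as $n\to\infty$, then $\nu_N$ converges weakly on
$\gG$ to $\delta_S$ as $N\to\infty$.
\end{theorem}

Janson \cite[Theorem 7.1]{Janson} later found the limit for arbitrary
weights, and showed in particular that the ratio condition can be relaxed.
A small change in our proof gives this too.

\begin{theorem}[Janson]\label{T2}
The conclusion of Theorem \ref{T1} holds whenever $\rho=0$, as
$N\to\infty$ through the integers with $Z_N>0$.
\end{theorem}

Our proof has two steps. Lemma \ref{Lfew} shows that $I=o(N)$ with high
probability. Lemma \ref{Lroot}, which is valid for all weights, bounds the
probability that $A_R$ fails by $(2R+1)\E_N I/N$.

\begin{remark}[Earlier proofs]
The proof in \cite{JJS} uses Lagrange inversion to express the partition
functions of trees and forests as sums over allocations. It then controls
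the degrees of $s$ and of its first child through five lemmas. The proof in
\cite{Janson} first establishes limit theorems for the balls-in-boxes model
and then transfers them to trees. The recent preprint \cite{given}, of which
we have seen only an excerpt, obtains Janson's theorem from a local limit
theorem for trees with given degrees, by conditioning on the degrees. The
plan of treating the degrees first and the shape afterwards is thus not
new. The simplification lies in the two steps themselves. In the first we
compare individual trees instead of partition functions or classes of
trees, so the comparison need not be injective. In the second we count
leaves in one fixed tree, so no probability has to be computed.
\end{remark}

\begin{remark}[Sources of the ideas]
That all but $o(N)$ vertices are leaves when $\rho=0$ is contained in
\cite{Janson}, and was also proved by Addario-Berry, Brandenberger, Hamdan
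and Kerriou \cite{ABHK}. Our proof of Lemma \ref{Lfew} is an
energy--entropy argument of the usual kind. Gaining weight by enlarging a
large degree is already an idea of \cite[Lemma 3.1]{JJS}. The exchange of
small degrees for copies of one fixed large degree, which we use for
Theorem \ref{T2}, is to our recollection the one used in \cite{ABHK}.
Re-rooting is a standard symmetry of these trees, see for example
\cite{LeGall,BM}, and re-rooting from leaf to leaf is studied in
\cite{BMK}. We have not seen it used to prove Theorem \ref{T1}.
\end{remark}

\begin{remark}
The paper \cite{JJS} also contains finer asymptotics for explicit weights
such as $w_n=((n-1)!)^\alpha$. Those are separate results, and we do not
reprove them.
\end{remark}

\section{Proofs of theorems}\label{Spf}

Let $N\ge2$. We begin with two elementary facts. First, a tree in $\gG_N$
is determined by the $2N$ up and down steps of the walk around it, so
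\begin{equation}\label{count}
 |\gG_N|\le4^N.
\end{equation}
Second, the outdegrees of a tree in $\gG_N$ form a list of $N$ nonnegative
integers with sum $N-1$, and \emph{every such list occurs}, up to order.
Indeed, if its nonzero entries are $d_1,\dots,d_p$, take a path
$r,v_1,\dots,v_p$ and attach leaves until each $v_i$ has $d_i$ children.
This tree has $1+\sum_i d_i=N$ edges, so it also has the required $N-p$
vertices of outdegree $0$.

\begin{lemma}\label{Lfew}
Suppose that $w_n^{1/n}\to\infty$, and fix an integer $K\ge1$. Then
\begin{equation}\label{few}
 \nu_N(I\ge 2N/K)\le2^{-N}\qquad\text{for all large $N$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $C=\max(w_1,\dots,w_{K+1})\ge1$, and let $\tau\in\gG_N$ satisfy
$I(\tau)\ge2N/K$ and $W(\tau)>0$. The outdegrees of $\tau$ sum to $N-1$, so
fewer than $N/K$ of them exceed $K$. Hence at least $N/K$ of them lie in
$\{1,\dots,K\}$. Let $D\ge N/K$ be the sum of all outdegrees in this range.
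Replace one of them by $D$ and the others by $0$. The new list has the same
length and sum, so it belongs to some $\tau'\in\gG_N$, and
\begin{equation}
 W(\tau')/W(\tau)\ge w_{D+1}/C^N.
\end{equation}
Since $w_n\ge(8C)^{Kn}$ for all large $n$, and $D\ge N/K$, we have
$w_{D+1}\ge(8C)^N$ once $N$ is large, uniformly in $\tau$. As
$Z_N\ge W(\tau')$, it follows that
\begin{equation}\label{light}
 \nu_N(\tau)\le W(\tau)/W(\tau')\le8^{-N}.
\end{equation}
Summing over $\tau$ and using \eqref{count} gives \eqref{few}.
\end{proof}

\begin{lemma}\label{Lroot}
For arbitrary branching weights and $N>R\ge1$,
\begin{equation}\label{root}
 1-\nu_N(A_R)\le(2R+1)\,\frac{\E_N I}{N}.
\end{equation}
\end{lemma}

\begin{proof}
For a leaf $x$ of $\tau\in\gG_N$, let $\tau^x$ be the same planar tree
rooted at $x$. Call $x$ \emph{bad} if $\tau^x\notin A_R$. Let $\ell(\tau)$
be the number of leaves and $B(\tau)$ the number of bad leaves.

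Choose $\tau$ according to $\nu_N$, and then a uniform leaf $x$ of $\tau$
(possibly $r$). The pair $(\tau,x)$ has probability
$W(\tau)/(Z_N\ell(\tau))$, which depends only on the multiset of all vertex
degrees. Interchanging the roles of $r$ and $x$ is an involution on such
pairs, and it preserves this multiset. Hence $\tau^x$ also has law $\nu_N$,
and
\begin{equation}\label{reroot}
 1-\nu_N(A_R)=\E_N(B/\ell).
\end{equation}

We claim that every $\tau\in\gG_N$ satisfies
\begin{equation}\label{bad}
 B\le2R(I-1).
\end{equation}
If $I=1$, then $\tau$ is a star whose centre has degree $N>R$, and $B=0$.
Otherwise the internal vertices span a tree with $I-1\ge1$ edges, so each
of them has an internal neighbour. Given a bad leaf $x$ with neighbour $v$,
go through the neighbours of $v$ in cyclic order, starting from $x$, until
you first reach an internal vertex $u$. This takes at most $R$ steps, since
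otherwise $\tau^x\in A_R$. The ordered pair $(v,u)$ and the number of steps
determine $x$. There are $2(I-1)$ ordered pairs of adjacent internal
vertices, which proves \eqref{bad}.

Finally, $B\le\ell$ and $\ell+I=N+1$, so by \eqref{bad},
\begin{equation}
 \frac{B}{\ell}\le\frac{B+I-1}{\ell+I-1}\le\frac{(2R+1)(I-1)}{N}.
\end{equation}
Together with \eqref{reroot}, this yields \eqref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The ratio condition implies that $w_n^{1/n}\to\infty$. Since $I\le N$, the
bound \eqref{few} gives $\E_N I/N\le2/K+2^{-N}$ for every fixed $K$ and all
large $N$. Thus $\E_N I/N\to0$, and \eqref{goal} follows from
Lemma \ref{Lroot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypothesis on the weights was used above only to find a tree $\tau'$
satisfying \eqref{light}, so it suffices to do this when $\rho=0$. Let $K$,
$C$ and $\tau$ be as in the proof of Lemma \ref{Lfew}. Since
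$\limsup_j w_{j+1}^{1/j}=\infty$, we can fix $j>K$, independent of $N$ and
$\tau$, with $w_{j+1}\ge(9^{K^2}C)^j$.

At least $N/K$ outdegrees of $\tau$ lie in $\{1,\dots,K\}$, so some $k$ in
this range occurs at least $N/K^2$ times. Replace $j$ entries equal to $k$
by $k$ entries equal to $j$ and $j-k$ zeros. This preserves the length and
the sum of the list, and multiplies the weight by
\begin{equation}
 w_{j+1}^k/w_{k+1}^j\ge w_{j+1}/C^j\ge9^{K^2j}.
\end{equation}
Doing this $\lfloor N/(K^2j)\rfloor$ times produces the outdegree list of a
tree $\tau'\in\gG_N$ with $W(\tau')/W(\tau)\ge9^{N-K^2j}$. For large $N$
this is at least $8^N$, which gives \eqref{light}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABHK}
L. Addario-Berry, A. Brandenberger, J. Hamdan and C. Kerriou,
Universal height and width bounds for random trees.
\emph{Electron. J. Probab.} \textbf{27} (2022). arXiv:2105.03195.

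\bibitem{BM}
J. Bertoin and G. Miermont,
The cut-tree of large Galton--Watson trees and the Brownian CRT.
\emph{Ann. Appl. Probab.} \textbf{23} (2013), 1469--1493.

\bibitem{BMK}
M. Bousquet-M\'elou and C. Krattenthaler,
Cyclic sieving phenomena for trees and tree-rooted maps.
Preprint, arXiv:2512.18656.

\bibitem{Janson}
S. Janson,
Simply generated trees, conditioned Galton--Watson trees, random
allocations and condensation.
\emph{Probab. Surveys} \textbf{9} (2012), 103--252.

\bibitem{JJS}
S. Janson, T. Jonsson and S. \"O. Stef\'ansson,
Random trees with superexponential branching weights.
\emph{J. Phys. A} \textbf{44} (2011), 485002. arXiv:1104.2810.
(Numbering refers to the preprint.)

\bibitem{JS}
T. Jonsson and S. \"O. Stef\'ansson,
Condensation in nongeneric trees.
\emph{J. Stat. Phys.} \textbf{142} (2011), 277--313.

\bibitem{LeGall}
J.-F. Le Gall,
An invariance principle for conditioned trees.
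arXiv:math/0503263.

\bibitem{MM}
A. Meir and J. W. Moon,
On the altitude of nodes in random trees.
\emph{Canad. J. Math.} \textbf{30} (1978), 997--1015.

\bibitem{given}
\emph{Local limits for random trees with given vertex degrees}.
Preprint, arXiv:2612.42968.

\end{thebibliography}

\end{document}
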